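\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathrm{en}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\txta}{\textnormal{a}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{An elementary proof of fanning out at the hyperbolic umbilic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jard\'on-Kojakhmetov, Kuehn and Steinert proved that attracting slow manifolds of a fast-slow system jump and fan out at a hyperbolic umbilic singularity. Their proof blows the singularity up to a five-dimensional sphere. We give a short proof of the same theorem by differential inequalities and the intermediate value theorem. It needs no blow-up, center manifold reduction or special functions. It also gives explicit sets of initial conditions and rates of convergence.
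\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The subject of this note is the fast-slow system
\begin{equation}\label{sys}
\begin{split}
\eps\dot x&=x^2+ay+b+\eps f_1,\\
\eps\dot y&=y^2+ax+c+\eps f_2,\\
(\dot a,\dot b,\dot c)&=(g_a,g_b,g_c),
\end{split}
\end{equation}
near the origin and for $0<\eps\ll1$. The variables $z=(x,y)$ are fast, the variables $\alpha=(a,b,c)$ are slow, and the dot refers to the slow time $\tau$. The functions $f=(f_1,f_2)$ and $g=(g_a,g_b,g_c)$ depend smoothly on $(z,\alpha,\eps)$. To leading order the fast equations are the gradient system of
\[
V=\tfrac13x^3+\tfrac13y^3+axy+bx+cy,
\]
a universal unfolding of the hyperbolic umbilic. Both fast eigenvalues vanish at the origin, so the problem cannot be reduced to a single fast variable.

Singular limits of this kind go back to Takens' work on constrained differential equations \cite{takens}, see also \cite{JB}. For $\eps>0$, the fold has been treated by asymptotic methods \cite{MR} and by blow-up \cite{KS}, and the cusp by blow-up \cite{BKK,JBR}. The hyperbolic umbilic was analyzed by Jard\'on-Kojakhmetov, Kuehn and Steinert \cite{JKS}.

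To state their result, fix a small $\nu>0$ and consider the sections
\[
\Delta^{\en}=\{y=-\nu\},\qquad \Delta^{\ex}=\{x+y=2\nu\}
\]
in $\mathbb R^5$. Let $J\subset\Delta^{\ex}$ be the closed segment with end points $j_x=(2\nu,0,0,0,0)$ and $j_y=(0,2\nu,0,0,0)$. Let $\cS^{\txta}_\eps$ be any choice of attracting slow manifold, see section \ref{sec:crit}.

\begin{thm}[Jump and fan-out, {\cite[Theorem 1.2]{JKS}}]\label{thm:main}
Suppose that $B_0:=g_b(0)$ and $C_0:=g_c(0)$ are positive. Then for all small $\eps>0$ there is an open subset $I_\eps$ of $\Delta^{\en}\cap\cS^{\txta}_\eps$ on which the flow of \eqref{sys} defines a transition map $\Pi\colon I_\eps\to\Delta^{\ex}$ with the properties below. Limits are taken in Hausdorff distance as $\eps\to0$.
\begin{enumerate}[(1)]
\item Both $I_\eps$ and $\Pi(I_\eps)$ are manifolds of dimension two, and $I_\eps$ tends to a point $p$.
\item $I_\eps$ is the union of open sets $L^x_\eps$, $R_\eps$, $L^y_\eps$ whose images under $\Pi$ tend to $\{j_x\}$, $J$, $\{j_y\}$, respectively.
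\item On $\Pi(I_\eps)$ one has $a=O(\eps^{1/3})$ and $b,c=O(\eps^{2/3})$.
\item If $g_a|_{\eps=0}=ah$ with $h$ smooth, then $a=O(\eps^{1/3})$ on $I_\eps$ as well.
\end{enumerate}
\end{thm}

The only earlier proof we know is the one in \cite{JKS}. It blows up both the full system and its slow flow, and then works in three charts. It involves a center manifold reduction, the asymptotics of Airy functions, a transversality argument for invariant manifolds, and the passage near three resonant saddles. Our aim is to prove the theorem without these steps. Apart from basic facts on differential equations, we use Fenichel's theorem, which is needed to define $\cS^{\txta}_\eps$, and the stable manifold theorem.

\begin{proof}[Sketch of the proof of Theorem \ref{thm:main}]
A trajectory $\sigma$ of the slow flow runs from a point $p\in\Delta^{\en}$ into the origin, which it reaches at time $\tau=0$. We take for $I_\eps$ a small square around $p$, parametrized by $(a,b)$. Along $\sigma$, an offset in the slow variables changes the fast variables by about $|\tau|^{-1/2}$ times that offset. This factor is integrable, so the initial offset arrives near the origin almost unchanged. From there up to $\Delta^{\ex}$, each of $x$ and $y$ obeys a scalar Riccati equation with a small error. If the offset in $b$ is sufficiently positive, then $x$ escapes while $y$ is still negative. If it is sufficiently negative, the roles are reversed. The exit points in these two cases lie beyond opposite ends of $J$, and the intermediate value theorem supplies all the exit points in between.
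\end{proof}

\begin{remark}\label{rem:more}
In our proof $L^x_\eps$, $R_\eps$, $L^y_\eps$ are three parallel strips, and the limits in (2) hold at the rate $O(\eps^{1/3})$. The bounds on $a$ in (3) and (4) come out as $O(\eps^{2/3})$. The domain built in \cite{JKS} has the larger width $\eps^{1/3}$ in the $a$-direction. This is not asserted in the theorem, but we recover it in Proposition \ref{prop:wide}.
\end{remark}

Several ideas are taken from earlier work. The desingularization of the slow flow is due to Takens \cite{takens}, and the trajectory $\sigma$ is the one tracked in \cite{JKS}. The insight that the exit direction depends on which of two Riccati equations blows up first is also from \cite[section 5.5]{JKS}. Splitting the passage at $|\tau|\sim\eps^{2/3}$ is classical for the fold, see \cite{MR} and \cite[section 4.2.2]{berglund}. The use of the size of a vector field as a Lyapunov function is known as Krasovskii's method. No result of \cite{JKS} is assumed.

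Section \ref{sec:slow} constructs $\sigma$. Section \ref{sec:analysis} treats $\eps>0$ and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:further} contains complements that the proof does not need.

\section{Critical manifold and slow flow}\label{sec:slow}

\subsection{The critical manifold}\label{sec:crit}
Put
\[
u=x^2+ay+b,\qquad v=y^2+ax+c,\qquad H=\begin{bmatrix}2x&a\\a&2y\end{bmatrix}.
\]
The critical manifold $\cS_0=\{u=v=0\}$ is a graph over $(x,y,a)$. Its attracting part $\cS_0^{\txta}$ is the set where the Hessian $H$ is negative definite. By Fenichel's theorem \cite{fenichel,jones}, a compact piece of $\cS_0^{\txta}$ perturbs for small $\eps>0$ to a locally invariant manifold $\cS^{\txta}_\eps$, which is $O(\eps)$-close to it in the $C^1$ sense. We only use this closeness, and only near the point $p$ defined below.

\subsection{The slow trajectory entering the singularity}
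The slow subsystem is $u=v=0$, $\dot\alpha=g(z,\alpha,0)$. Differentiating the constraints, we can write it in the coordinates $(x,y,a)$ as
\begin{equation}\label{slow}
H\dot z=-\begin{bmatrix}G_b\\G_c\end{bmatrix},\qquad \dot a=g_a,\qquad\text{where } G_b=g_b+yg_a,\quad G_c=g_c+xg_a.
\end{equation}

\begin{lemma}\label{lem:sigma}
The slow subsystem has a solution $\sigma=(\bar z,\bar\alpha)$ in $\cS_0^{\txta}$, defined for small $\tau<0$, such that $\dot{\bar y}>0$ and
\begin{equation}\label{asymp}
\bar x\sim-\sqrt{B_0|\tau|},\qquad \bar y\sim-\sqrt{C_0|\tau|},\qquad \bar\alpha=\tau g(0)+o(\tau)\qquad\text{as }\tau\uparrow0.
\end{equation}
If $g_a|_{\eps=0}=ah$, then $\bar a\equiv0$.
\end{lemma}

\begin{proof}
Solving \eqref{slow} for $(\dot x,\dot y,\dot a)$ and multiplying by $\det H=4xy-a^2$ gives the smooth vector field
\[
Y=\bigl(aG_c-2yG_b,\ aG_b-2xG_c,\ (4xy-a^2)g_a\bigr).
\]
It vanishes at the origin, where its eigenvalues are $0$ and $\pm2\sqrt{B_0C_0}$. The negative eigenvalue has the eigenvector $(\sqrt{B_0},\sqrt{C_0},0)$. The stable manifold theorem, which allows zero eigenvalues \cite{kelley}, gives an invariant curve tangent to this vector on which all orbits tend to the origin.

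Take the branch with $x,y<0$. On it $x/y\to\sqrt{B_0/C_0}$ and $a=o(y)$. Hence, near the origin, $H$ is negative definite and the second component of $Y$ is positive. After a change of time, the branch is therefore a solution of \eqref{slow} with $\dot{\bar y}>0$. Since $\bar c\to0$ and $\dot{\bar c}\to C_0>0$, it reaches the origin at a finite time, which we call $\tau=0$. Then $\bar\alpha=\tau g(0)+o(\tau)$, and \eqref{asymp} follows from $\bar x^2=-\bar b-\bar a\bar y$ and $\bar y^2=-\bar c-\bar a\bar x$. Finally, $\dot{\bar a}=h\bar a$ and $\bar a(0)=0$ force $\bar a\equiv0$.
\end{proof}

Define $T$ by $\bar y(-T)=-\nu$, so that $T=O(\nu^2)$, and let $p=\sigma(-T)$. Set
\[
m=\tfrac13\min\{\sqrt{B_0},\sqrt{C_0}\},\qquad \omega=\omega(\tau)=m\sqrt{|\tau|}.
\]
For small $\nu$, \eqref{asymp} implies that on $[-T,0)$
\begin{equation}\label{cone}
\bar x,\bar y\le-2\omega,\qquad |\bar a|\le\omega/2,\qquad \bar z=O(\omega).
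\end{equation}

\section{Analysis by differential inequalities}\label{sec:analysis}

\subsection{Preparations}
We write $|\cdot|$ for the maximum norm. From now on, constants in $O(\cdot)$ depend only on $f$ and $g$. Constants in $O_\nu(\cdot)$ may also depend on $\nu$ and on the choice of slow manifold. We first take $\nu$ small and then $\rho_0=\rho_0(\nu)$ small. The size of the set of initial conditions is a number $\rho$ with
\begin{equation}\label{range}
\eps^{2/3}/\nu\le\rho\le\rho_0 .
\end{equation}
Thus $\eps\le(\nu\rho)^{3/2}$, and terms of order $O_\nu(\eps)$ are smaller than $\nu\rho$.

For an initial condition in $\Delta^{\en}$, let $r=a-\bar a(-T)$ and $s=b-\bar b(-T)$ be its offsets from $p$.

\begin{lemma}\label{lem:square}
Near $p$, the set $\Delta^{\en}\cap\cS^{\txta}_\eps$ is a graph over $(r,s)$. On the part $Q_\rho$ that lies over the square $|r|,|s|\le\rho$, one has
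\[
x,y<0,\qquad |u|,|v|<\rho,\qquad \nabla_{(r,s)}c=O(\nu),\qquad \alpha-\bar\alpha(-T)=(r,s,0)+O(\nu\rho).
\]
\end{lemma}

\begin{proof}
Since $y$ is a coordinate on $\cS_0$, the intersection $\Delta^{\en}\cap\cS_0$ is transverse. Near $p$ it is given by $x=-\sqrt{a\nu-b}$ and $c=-\nu^2-ax$, so that
\[
\partial_ac=-x-\frac{a\nu}{2x},\qquad \partial_bc=\frac{a}{2x}.
\]
At $p$ we have $a=O(\nu^2)$, and $|x|$ is comparable to $\nu$. Both derivatives are therefore $O(\nu)$ near $p$. Passing from $\cS_0$ to $\cS^{\txta}_\eps$ changes the graph by $O_\nu(\eps)$ in $C^1$, and all claims follow.
\end{proof}

\subsection{The approach to the singularity}
We start each solution in $Q_\rho$ at time $-T$ and compare it with $\sigma$ up to the time
\[
\tau_0=-N\rho,\qquad N=4/m^2.
\]
This choice ensures that $\omega\ge2\sqrt\rho$ for $\tau\le\tau_0$.

\begin{lemma}\label{lem:approach}
Every solution of \eqref{sys} starting in $Q_\rho$ exists on $[-T,\tau_0]$ and satisfies there
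\[
x,y<0,\qquad |z-\bar z|\le\omega,\qquad \alpha-\bar\alpha=(r,s,0)+O(\nu\rho).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:square}, the inequalities
\begin{equation}\label{boot}
x,y\le0,\qquad |\alpha-\bar\alpha|\le2\rho,\qquad |u|,|v|\le\rho
\end{equation}
hold strictly at time $-T$. Suppose that they hold on $[-T,\tau]$, where $-T<\tau\le\tau_0$. We derive the asserted estimates on this interval and show that \eqref{boot} is strict at $\tau$. The lemma then follows by continuation.

\emph{Fast variables.} Since $u$ and $v$ vanish on $\sigma$,
\begin{align*}
(x+\bar x)(x-\bar x)+a(y-\bar y)&=u-\bar y(a-\bar a)-(b-\bar b),\\
(y+\bar y)(y-\bar y)+a(x-\bar x)&=v-\bar x(a-\bar a)-(c-\bar c).
\end{align*}
By \eqref{cone} and \eqref{boot}, we have $|x+\bar x|,|y+\bar y|\ge2\omega$ and $|a|\le\omega/2+2\rho\le\omega$. The equation for the component of $z-\bar z$ with the larger modulus gives
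\begin{equation}\label{compare}
\omega|z-\bar z|\le|(u,v)|+|\bar z|\,|a-\bar a|+|(b-\bar b,c-\bar c)|.
\end{equation}
The right-hand side is at most $4\rho$. Hence $|z-\bar z|\le4\rho/\omega\le\omega$. In particular $x,y\le-\omega<0$, and the solution stays within $O(\nu)$ of the origin.

\emph{Slow variables.} As $g$ is Lipschitz, $\dot\alpha-\dot{\bar\alpha}=O(\rho/\omega+\rho+\eps)=O(\rho|\tau|^{-1/2})$. The integral of this bound over $[-T,0]$ is $O(\rho\sqrt T)=O(\nu\rho)$. Thus $\alpha-\bar\alpha=(r,s,0)+O(\nu\rho)$, and so $|\alpha-\bar\alpha|<2\rho$.

\emph{The functions $u$ and $v$.} Differentiation along \eqref{sys} gives
\[
\eps\dot u=2xu+av+O(\eps),\qquad \eps\dot v=2yv+au+O(\eps).
\]
If $|u(\tau)|=\rho$, then at that time
\[
\eps\frac{\dd|u|}{\dd\tau}\le-2\omega\rho+\omega\rho+O(\eps)\le\bigl(-2+O(\nu^{3/2})\bigr)\rho^{3/2}<0 .
\]
This contradicts $|u|\le\rho$ at earlier times. The same argument applies to $v$.
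\end{proof}

\subsection{The jump}
The rest of the passage is governed by three facts about a scalar equation.

\begin{lemma}\label{lem:riccati}
Let $\gamma>0$, $\theta\ge\tau_0$ and $\delta\ge\eps^{2/3}$. Suppose that $\xi\in C^1[\tau_0,\tau_1]$ satisfies $\xi(\tau_0)<0$ and
\[
\bigl|\eps\dot\xi-\xi^2-\gamma(\tau-\theta)\bigr|\le\delta .
\]
Then
\begin{enumerate}[(a)]
\item $\xi\ge\min\bigl\{\xi(\tau_0),-\sqrt{\gamma(\theta-\tau_0)+\delta}\,\bigr\}$,
\item $\xi(\tau)<0$ whenever $\tau<\theta-\delta/\gamma$,
\item $\tau_1\le\theta+(2/\gamma+\pi)\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\dot\xi>0$ wherever $\xi^2>\gamma(\theta-\tau_0)+\delta$. For (b), at a first zero of $\xi$ we have $0\le\eps\dot\xi\le\gamma(\tau-\theta)+\delta$. For (c), if $\tau\ge\theta+2\delta/\gamma$, then $\eps\dot\xi\ge\xi^2+\delta$, and so
\[
\frac{\dd}{\dd\tau}\arctan\frac{\xi}{\sqrt\delta}\ge\frac{\sqrt\delta}{\eps}\ge\frac1\delta .
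\]
This cannot hold for longer than $\pi\delta$.
\end{proof}

\begin{prop}\label{prop:trans}
There is a constant $k>0$, depending only on $f$ and $g$, such that the following holds under \eqref{range}. Every solution starting in $Q_\rho$ reaches $\Delta^{\ex}$, and its first point of arrival defines an embedding $\Pi\colon Q_\rho\to\Delta^{\ex}$. At this point
\begin{enumerate}[(i)]
\item $\alpha=O(\rho)$ and $x,y\ge-O(\sqrt\rho)$,
\item $y<0$ if $s>k\nu\rho$, and $x<0$ if $s<-k\nu\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:approach} and \eqref{asymp}, at time $\tau=\tau_0$ we have $x,y<0$, $z=O(\sqrt\rho)$ and
\begin{equation}\label{drift}
\alpha=\tau g(0)+(r,s,0)+O(\nu\rho).
\end{equation}
Follow the solution until the first time $\tau_1$ at which either $\tau=N\rho$ or $z$ meets the boundary of the triangle
\[
K_\nu=\{x\ge-\nu,\ y\ge-\nu,\ x+y\le2\nu\}.
\]
The interval $[\tau_0,\tau_1]$ has length $O(\rho)$. On it we therefore have $\alpha=O(\rho)$, $|z|\le3\nu$ and $g=g(0)+O(\nu)$. Hence \eqref{drift} persists, and the terms $ax$, $ay$, $\eps f$ are $O(\nu\rho)$. With $\theta_x=-s/B_0$ and $\theta_y=0$, the fast equations become
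\begin{equation}\label{two}
\bigl|\eps\dot x-x^2-B_0(\tau-\theta_x)\bigr|\le\delta,\qquad
\bigl|\eps\dot y-y^2-C_0(\tau-\theta_y)\bigr|\le\delta,
\end{equation}
where $\delta=M\nu\rho$ and $M\ge1$ depends only on $f$ and $g$. Since $\delta\ge\eps^{2/3}$ and $|\theta_x|\le N\rho$, Lemma \ref{lem:riccati} applies to both $x$ and $y$.

Part (a) gives $x,y\ge-O(\sqrt\rho)>-\nu$. Part (c) gives
\begin{equation}\label{exittime}
\tau_1\le\min\{\theta_x,\theta_y\}+O(\delta)<N\rho .
\end{equation}
So at time $\tau_1$ the solution lies on the side $x+y=2\nu$, and (i) holds. Now take $k$ large. If $s>k\nu\rho$, then \eqref{exittime} yields $\tau_1<\theta_y-\delta/C_0$, and $y(\tau_1)<0$ by part (b). If $s<-k\nu\rho$, it yields $\tau_1<\theta_x-\delta/B_0$, and $x(\tau_1)<0$. This proves (ii).

At the point of arrival, $\eps(\dot x+\dot y)\ge2\nu^2-O(\rho)>0$. The crossing is thus transverse, and $\Pi$ is as smooth as $Q_\rho$. During the whole passage, $\dot c\ge C_0/2$ and $\dot a,\dot b=O(1)$. On $Q_\rho$, in contrast, $c$ is a function of $(a,b)$ with Lipschitz constant $O(\nu)$. Hence the trajectories are not tangent to $Q_\rho$ and do not meet it a second time before $\Delta^{\ex}$. So $\Pi$ is an injective immersion of a compact square, and therefore an embedding.
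\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $2k\nu<1$. Take $\rho=\eps^{2/3}/\nu$, let $I_\eps$ be the open square $\{|r|,|s|<\rho\}$ in $Q_\rho$, and cover it by the nonempty open strips
\[
L^x_\eps=\{s>k\nu\rho\},\qquad R_\eps=\{|s|<2k\nu\rho\},\qquad L^y_\eps=\{s<-k\nu\rho\}.
\]
The surface $I_\eps$ lies within $O_\nu(\rho)$ of $p$ and $\Pi$ is an embedding, which gives (1). Assertion (3) follows from Proposition \ref{prop:trans}(i). Under the hypothesis of (4), Lemma \ref{lem:sigma} gives $\bar a\equiv0$, so that $|a|=|r|<\rho$ on $I_\eps$.

It remains to prove (2). By Proposition \ref{prop:trans}(i), every point of $\Pi(I_\eps)$ is within $O(\sqrt\rho)$ of $J$. On $\Pi(L^x_\eps)$ we have $-O(\sqrt\rho)\le y<0$ by (i) and (ii), so this set is within $O(\sqrt\rho)$ of $j_x$. In the same way, $\Pi(L^y_\eps)$ is within $O(\sqrt\rho)$ of $j_y$.

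The strip $R_\eps$ is connected and meets both $L^x_\eps$ and $L^y_\eps$. The function $x-y$ is larger than $2\nu$ on $\Pi(L^x_\eps)$ and smaller than $-2\nu$ on $\Pi(L^y_\eps)$. It therefore takes every value of $[-2\nu,2\nu]$ on $\Pi(R_\eps)$. Thus each point of $J$ has the same fast coordinates as some point of $\Pi(R_\eps)$, and by (i) it is within $O(\rho)$ of that point. Hence $\Pi(R_\eps)\to J$.
\end{proof}

\section{Further observations}\label{sec:further}

\subsection{Domains of width $\eps^{1/3}$}
Taking $\rho=\rho_0$ in Proposition \ref{prop:trans} shows that $\Pi$ is an embedding on a square whose size does not depend on $\eps$. Inside this square we can enlarge $I_\eps$, so that fanning out is seen for the whole range of $a$ allowed by assertion (3).

\begin{prop}\label{prop:wide}
Fix a small $\nu$ and any $\Lambda\ge1$. For $|\lambda|\le\Lambda\eps^{1/3}$ there are sets $I^\lambda_\eps$ that satisfy Theorem \ref{thm:main} uniformly in $\lambda$, with $\alpha=(\lambda,0,0)+O_\nu(\Lambda^2\eps^{2/3})$ on $\Pi(I_\eps^\lambda)$. Their union over $\lambda$ also satisfies Theorem \ref{thm:main}.
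\end{prop}

\begin{proof}
Take $\rho=\Lambda^2\eps^{2/3}/\nu$. Then $|\lambda|\le\sqrt{\nu\rho}\le\sqrt\nu\,\omega$ for $\tau\le\tau_0$.

\emph{Step 1: a new slow trajectory.} Let $\sigma_\lambda=(z,\alpha)$ be the solution of the slow subsystem with $z=\bar z$ and $a=\bar a+\lambda$ at time $\tau_0$. At that time $\alpha-\bar\alpha=\lambda(1,-\bar y,-\bar x)$. For $\lambda\neq0$, follow it backward in $[-2T,\tau_0]$ as long as
\[
|\sigma_\lambda-\sigma|\le\nu^{-1/4}|\lambda|.
\]
This bound is at most $\nu^{1/4}\omega$. By \eqref{asymp}, the trajectory $\sigma_\lambda$ then satisfies \eqref{cone} too, and in particular it stays in $\cS_0^{\txta}$. Integrating $\dot\alpha-\dot{\bar\alpha}=O(\nu^{-1/4}\lambda)$ and using $|\tau|=O(\nu\omega)$, we find
\[
a-\bar a=O(\lambda),\qquad (b-\bar b,c-\bar c)=O(\lambda\omega).
\]
Now \eqref{compare} with $u=v=0$ gives $\sigma_\lambda-\sigma=O(\lambda)$. For small $\nu$ this improves the assumed bound, so it holds on all of $[-2T,\tau_0]$. Since $\dot{\bar y}>0$, the trajectory $\sigma_\lambda$ meets $\Delta^{\en}$ at a point $p_\lambda$ that tends to $p$ as $\eps\to0$, uniformly in $\lambda$. If $\bar a\equiv0$, then $a=O(\lambda)$ at $p_\lambda$.

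\emph{Step 2: the start of the jump.} Lemma \ref{lem:square} holds with center $p_\lambda$. Let $I^\lambda_\eps$ be the corresponding open square. Beyond that lemma, the proof of Lemma \ref{lem:approach} used only $T=O(\nu^2)$ and that $\sigma$ is a slow trajectory satisfying \eqref{cone} up to time $\tau_0$. It therefore applies to $\sigma_\lambda$. At time $\tau_0$, solutions from $I^\lambda_\eps$ thus satisfy $x,y<0$, $z=O(\sqrt\rho)$ and
\[
\alpha=\tau_0g(0)+(\lambda+r,s,0)+O(\sqrt\nu\rho).
\]
Replace $K_\nu$ by the triangle $K_\ell$ with $\ell=\nu^{-1/4}\sqrt\rho$. In it $ax,ay=O(\nu^{1/4}\rho)$, so \eqref{two} holds with $\delta$ a constant multiple of $\nu^{1/4}\rho$. As before, Lemma \ref{lem:riccati} shows that the solution reaches $x+y=2\ell$ before time $N\rho$, with $x,y\ge-O(\sqrt\rho)$. At that point $y<0$ if $s>k'\nu^{1/4}\rho$, and $x<0$ if $s<-k'\nu^{1/4}\rho$. Here $k'$ depends only on $f$ and $g$.

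\emph{Step 3: the end of the jump.} Put $w=x+y$ and $\phi=\rho^{1/4}w^{1/2}$. For $w\ge2\ell$ we have $\phi/w\le\nu^{1/8}$. At $w=2\ell$ we have $x,y>-\phi$, since $\phi\ge\nu^{-1/8}\sqrt\rho$. As long as $2\ell\le w\le2\nu$, $x,y\ge-\phi$ and $\tau\le2N\rho$, we have $|z|\le2w$ and $\alpha=(\lambda,0,0)+O(\rho)$. Therefore
\[
\eps\dot x=x^2+O(\phi^2),\qquad \eps\dot y=y^2+O(\phi^2),\qquad \eps\dot w\ge w^2/4 .
\]
Wherever $|y|=\phi$, it follows that
\[
\Bigl|\frac{\dd y}{\dd w}\Bigr|=O\Bigl(\frac{\phi^2}{w^2}\Bigr)<\frac{\phi}{2w}=\frac{\dd\phi}{\dd w},
\]
and likewise for $x$. So neither variable can cross $-\phi$ downward or $\phi$ upward. Moreover, $w$ reaches $2\nu$ within a further time $2\eps/\ell<N\rho$. On $\Delta^{\ex}$ we obtain $\alpha=(\lambda,0,0)+O(\rho)$ and $x,y\ge-O(\rho^{1/4})$. A fast variable that was negative at $w=2\ell$ is $O(\rho^{1/4})$ there.

\emph{Step 4: conclusion.} We may assume $2k'\nu^{1/4}<1$. Define three strips in $I^\lambda_\eps$ as in section \ref{sec:proof}, with $k'\nu^{1/4}$ in place of $k\nu$. The images of the outer strips are within $O(\rho^{1/4})$ of $j_x$ and $j_y$. The image of the middle strip is connected, meets both of these images, and lies within $O(\rho^{1/4})$ of $J$. Its Hausdorff distance from $J$ is therefore $O(\rho^{1/4})$. All estimates are uniform in $\lambda$, so they pass to the unions over $\lambda$. For small $\eps$ these unions are open subsets of $Q_{\rho_0}$, on which $\Pi$ is an embedding.
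\end{proof}

\subsection{Relation to the blow-up analysis}
Our estimates place the trajectories that fan out in a strip of width $O(\eps^{2/3})$, but do not locate them inside it. The blow-up analysis of \cite{JKS} identifies the separating trajectory of the rescaled limit problem through the first zero of the Airy function. It also reveals folded singularities on the blow-up sphere. These findings are not part of Theorem \ref{thm:main}, and we do not reprove them.

\end{document}
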